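\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Unique Extension Properties for $C^*$-Models of von Neumann Inclusions}
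\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N \subseteq \M$ be von Neumann algebras with separable preduals and a faithful normal conditional expectation, and suppose $\N' \cap \M = Z(\N)$. We prove an analogue of the Jewett--Krieger theorem: $\N \subseteq \M$ is the weak closure of a separable aperiodic $C^*$-inclusion, whose unique pseudo-expectation is the given expectation. Moreover:
\begin{itemize}
\item if $\N$ is a factor of type $\mathrm{II}_1$ or $\mathrm{III}$, this model can be taken $C^*$-irreducible, whatever the index;
\item if $\N$ is a MASA and $\M$ is finite, it can be taken to have the pure extension (Kadison--Singer) property;
\item every irreducible $\mathrm{II}_1$ subfactor of infinite index also has a $C^*$-irreducible model with a unique pseudo-expectation in which no pure state extends uniquely.
\end{itemize}
In particular, a unique pseudo-expectation does not force aperiodicity, even when it is a faithful conditional expectation between simple nuclear $C^*$-algebras.
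\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{intro}

Let $\N \subseteq \M$ be an inclusion of von Neumann algebras. The condition $\N' \cap \M = Z(\N)$ ensures that there is at most one \emph{normal} conditional expectation. It gives little control over singular states and maps, and the $C^*$-algebraic forms of uniqueness and irreducibility are known to fail for the most basic examples (terminology is collected in Section \ref{notation}):

\begin{theorem} \label{known}
Let $\M$ be a $\mathrm{II}_1$ factor with separable predual.
\begin{enumerate}
\item[i.] Every MASA of $\M$ is the range of more than one conditional expectation. \cite{AS}
\item[ii.] A subfactor $\N \subseteq \M$ is $C^*$-irreducible $\iff$ $\N' \cap \M = \bbC$ and $[\M:\N] < \infty$. \cite{Popa99} and \cite[Theorem 4.4]{Rordam}
\end{enumerate}
\end{theorem}

Ergodic theory meets the same difficulty, and overcomes it by choosing a good topological model. By the Jewett--Krieger theorem \cite{Jewett,Krieger}, every ergodic automorphism of a standard probability space is isomorphic to a uniquely ergodic homeomorphism of a compact metric space $X$. Zarikian \cite[Theorem 3.3]{Z26} shows that unique ergodicity is exactly what is needed for $C_r^*(\bbZ) \subseteq C(X) \rtimes \bbZ$ to have the unique extension properties. Thus the MASA $L(\bbZ) \subseteq L^\infty(X) \overline{\rtimes} \bbZ$ is the weak closure of a $C^*$-inclusion which has them all. We show that this phenomenon needs no dynamics, and no regularity or amenability.

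Given a faithful normal conditional expectation $E:\M \to \N$, call $\A \subseteq \B$ a \emph{model} for $\N \subseteq \M$ if $\B$ is a separable, unital, weakly dense $C^*$-subalgebra of $\M$ and $\A = E(\B) \subseteq \B$. Then $\A = \B \cap \N$ is weakly dense in $\N$.

\begin{theorem} \label{summary}
Let $\N \subseteq \M$ have separable preduals and a faithful normal conditional expectation $E$. Suppose $\N' \cap \M = Z(\N)$.
\begin{enumerate}
\item[i.] There is a model which is \textbf{aperiodic}, has the \textbf{almost extension property}, and has $E$ as its \textbf{unique pseudo-expectation}. If $\N$ is a factor of type $\mathrm{II}_1$ or $\mathrm{III}$, it can be taken $C^*$-irreducible. (Theorem \ref{generic})
\item[ii.] If $\N$ is abelian and $\M$ is finite, there is a model with the \textbf{pure extension property}. If $\M$ is the hyperfinite $\mathrm{II}_1$ factor, $\B$ can be taken to be the CAR algebra. (Theorem \ref{masa})
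\item[iii.] If $\N \subseteq \M$ are $\mathrm{II}_1$ factors and $[\M:\N]=\infty$, there is also a $C^*$-irreducible model which has $E$ as its unique pseudo-expectation but is \textbf{not aperiodic}. (Theorem \ref{infinite})
\end{enumerate}
\end{theorem}

The main motivation of \cite{Z26} is the shortage of inclusions known to have a unique pseudo-expectation, which has hindered work on the question of Kwa\'sniewski and Meyer whether that property is equivalent to aperiodicity (\cite[Remark 7.5]{KM22}, \cite[Question 1.3]{Z26}). Statement (i) produces such an inclusion inside every irreducible von Neumann inclusion with expectation. Statement (iii) shows that the equivalence fails inside every irreducible $\mathrm{II}_1$ subfactor of infinite index, and Example \ref{nuclear} shows that it fails for nuclear algebras. By contrast, \emph{regular} $C^*$-irreducible inclusions are always aperiodic \cite{KM26}.

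The earlier work closest to (ii) concerns paving over MASAs \cite{Popa14,PV}; see also the recent preprint \cite{OAI}. There an individual operator is approximated strongly by pavable ones, with a bound on the number of projections. We obtain no such bounds. Our problem is instead to find an entire \emph{algebra} of pavable operators. For (i) there is a further obstacle: $\N$ may have spectral gap, so perturbations cannot be expected to commute with it.

The rest of Section \ref{intro} fixes terminology and lists the results we quote. Section \ref{local} proves a local perturbation theorem, valid in all types. The three parts of Theorem \ref{summary} are proved in Section \ref{models}, which closes with examples showing that the pure extension property is unattainable in (i), and that one cannot insist on $\A=\N$.

\subsection{Notation and Terminology} \label{notation}

Inclusions are unital. We write $U(\A)$, $\Proj(\A)$, $\A_+^1$ and $I(\A)$ for the unitaries, the projections, the norm-one positive elements and the injective envelope of $\A$. A \emph{partition} of a projection is a finite family of orthogonal projections, possibly zero, which sum to it. A \emph{pseudo-expectation} for $\A \subseteq \B$ is a ucp map $\B \to I(\A)$ fixing $\A$; it is automatically an $\A$-bimodule map. The inclusion
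\begin{itemize}
\item has the \emph{pure extension property} (PEP) if all pure states of $\A$ extend uniquely to states of $\B$, and the \emph{almost extension property} (AEP) if a weak* dense set of them do;
\item is \emph{aperiodic} if $\inf\{\dist(dbd,\A): d \in \mathcal{H}_+^1\}=0$ for each $b \in \B$ and each non-zero hereditary subalgebra $\mathcal{H} \subseteq \A$;
\item is \emph{$C^*$-irreducible} if all intermediate $C^*$-algebras are simple.
\end{itemize}
We use real rank zero in the following form: in every corner, the self-adjoint elements with finite spectrum are dense among the self-adjoint elements \cite{BP}.

Throughout, $\N \subseteq \M$ are von Neumann algebras with separable preduals and $E:\M \to \N$ is a faithful normal conditional expectation. Put
\[
    \|x\|_E = \|E(x^*x)\|^{1/2}, \quad x \in \M.
\]
We call $\N \subseteq \M$ \emph{irreducible} if $\N' \cap \M = Z(\N)$. This includes the case of a MASA. It passes to the corners $p\N p \subseteq p\M p$, $0 \neq p \in \Proj(\N)$, because $(p\N p)' \cap p\M p = (\N' \cap \M)p$.

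\subsection{Facts About $C^*$-Inclusions}

\begin{theorem}[{\cite[Theorems 3.6 and 5.5]{KM22}}] \label{hierarchy}
For any $C^*$-inclusion $\A \subseteq \B$,
\[
    \text{PEP} \implies \text{AEP} \implies \text{aperiodic} \implies \text{unique pseudo-expectation}.
\]
If $\B$ is separable, then aperiodicity implies the AEP.
\end{theorem}

\begin{lemma}[{cf.\ \cite{PZ,Rordam}}] \label{full}
Let $\A$ be simple and unital.
\begin{enumerate}
\item[i.] If $\A \subseteq \B$ has a unique pseudo-expectation, and it is faithful, then $\A \subseteq \B$ is $C^*$-irreducible.
\item[ii.] If $0 \neq z \in I(\A)_+$, then $\sum_i a_iza_i^* \geq 1$ for some finite family $a_i \in \A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $J$ is a proper ideal of an intermediate algebra, then $\A \cap J=0$, and the quotient map $\A+J \to \A$ extends to a pseudo-expectation vanishing on $J$. So $J=0$.

(ii) By rigidity, the only pseudo-expectation for $\A \subseteq I(\A)$ is the identity, so this inclusion is $C^*$-irreducible. In a $C^*$-irreducible inclusion every non-zero positive element has the stated property \cite[Proposition 3.7]{Rordam}.
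\end{proof}

\subsection{Facts About von Neumann Inclusions}

\begin{theorem}[Marrakchi \cite{Marrakchi}] \label{dixmier}
The point-weak* closed convex hull of $\{\Ad(u): u \in U(\N)\}$ contains a conditional expectation $\Phi:\M \to \N' \cap \M$.
\end{theorem}

Such a $\Phi$ preserves $\ker E$. In the irreducible case its range lies in $\N$, so $\Phi(\ker E)=0$.

\begin{theorem}[{Kadison \cite[Section 3]{Kadison}}] \label{kadison}
Let $\D$ be a MASA of $\M$.
\begin{enumerate}
\item[i.] If $1$ has a partition into $m$ projections equivalent in $\M$, then it has such a partition in $\D$.
\item[ii.] If $\M$ is finite, then every projection of $\M$ is equivalent to a projection of $\D$.
\end{enumerate}
\end{theorem}

We also use Tomiyama's theorem that $\N$ is semifinite whenever $\M$ is \cite{Tomiyama}.

\section{Some Local Results} \label{local}

In this section $\N \subseteq \M$ is irreducible. Given a finite set $F \subseteq \ker E$, we would like a non-zero $q \in \Proj(\N)$ for which $qFq$ is small in norm. In view of Theorem \ref{known}, there need not be one. We first obtain smallness in $\|\cdot\|_E$, and then upgrade it to smallness in norm at the cost of a slight rotation of $F$.

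\subsection{Local Quantization}

For tracial inclusions the next lemma is a form of Popa's local quantization principle, which originates in \cite{Popa81}. In general we combine Theorem \ref{dixmier} with an average over random phases, a device familiar from \cite{Haagerup}.

\begin{lemma} \label{quantization}
Let $F \subseteq \ker E$ be finite and $\delta>0$. Then there exists $0 \neq p \in \Proj(\N)$ such that $h_p := E\left(\sum_{y \in F}|pyp|^2\right)$ has norm at most $\delta$.
\end{lemma}

\begin{proof}
If $q \leq p$, then $h_q \leq qh_pq$. So if $h_p \not\geq \delta p$ for some $p$, a spectral projection of $h_p$ in $p\N p$ will do. Assume therefore that $h_p \geq \delta p$ for all $p \in \Proj(\N)$. Passing to a corner, we may suppose that $\N$ is abelian or has no type I summand.

Suppose $\N$ is abelian, and fix a faithful normal state $\varphi=\varphi \circ E$. The maps $y \mapsto \sum_{p \in P}pyp$, for $P$ a partition of $1$ in $\N$, form a decreasing net of orthogonal projections on $L^2(\M,\varphi)$. For $y \in F$ the limit lies in $\N' \cap \ker E=\{0\}$. This contradicts
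\[
    \sum_{y \in F}\Big\|\sum_{p \in P}pyp\Big\|_\varphi^2 = \sum_{p \in P}\varphi(h_p) \geq \delta.
\]

Suppose $\N$ has no type I summand. Fix $m$ and unital $m \times m$ matrix units $e_{ij} \in \N$. Let $e=e_{11}$, let $\psi=\psi \circ E$ be a faithful normal state on $e\M e$, and put $c=\sum_{y \in F}\|y\|^2$. For $t \in \N e$ define
\[
    \xi(t) = (t^*yt)_{y \in F} \in \bigoplus_{y \in F}L^2(e\M e,\psi).
\]
By Theorem \ref{dixmier}, for each $j$ the closed convex hull of $\{\xi(e_{j1}u): u \in U(e\N e)\}$ contains $0$. Hence we can successively choose $t_j=e_{j1}u_j$ with $\operatorname{Re}\langle \xi(t_j),\sum_{i<j}\xi(t_i)\rangle \leq 1$. Then $\|\sum_j\xi(t_j)\|^2 \leq m(c+2)$.

For $z \in \mathbb{T}^m$ put $t_z=m^{-1/2}\sum_j z_jt_j$, so that $t_z^*t_z=e$. The functions $1$ and $\overline{z}_iz_j$, $i \neq j$, are orthonormal, and $\sum_i t_it_i^*=1$. Therefore
\[
    \int_{\mathbb{T}^m}\|\xi(t_z)\|^2\,dz
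    = \frac{1}{m^2}\Big\|\sum_j\xi(t_j)\Big\|^2+\frac{1}{m^2}\sum_{y \in F}\sum_{i \neq j}\psi(t_j^*y^*t_it_i^*yt_j)
    \leq \frac{2c+2}{m}.
\]
But with $p=t_zt_z^*$ we have $\|\xi(t_z)\|^2=\psi(t_z^*h_pt_z) \geq \delta$. For large $m$ this is a contradiction.
\end{proof}

\subsection{From the Module Norm to the Operator Norm}

\begin{lemma} \label{types}
After cutting by a non-zero projection of $\N$, one of the following holds:
\begin{enumerate}
\item[i.] $\M=\N$;
\item[ii.] $\M$ is of type $\mathrm{II}_1$ or $\mathrm{III}$, and for every $m$, every projection of $\N$ has a partition in $\N$ into $m$ projections equivalent in $\M$.
\end{enumerate}
Both conditions pass to smaller corners.
\end{lemma}

\begin{proof}
We may assume that $\N$ is abelian or has no type I summand. Since $Z(\M) \subseteq \N$, we may also assume that $\M$ is of type III or semifinite. In the semifinite case $\N$ is semifinite, so after cutting it has a faithful normal tracial state $\tau$. The density of $\tau \circ E$ with respect to a trace on $\M$ commutes with $\N$, so its spectral projections belong to $\N$. Some non-zero one is finite in $\M$. We are thus reduced to $\M$ of type $\mathrm{I}_n$ with $n<\infty$, $\mathrm{II}_1$ or III.

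If $\N$ has no type I summand, then $\M$ is not of type $\mathrm{I}_n$, and (ii) holds with equivalence in $\N$. If $\N$ is abelian, it is a MASA. Theorem \ref{kadison}(i), applied in corners, then gives (ii) in types $\mathrm{II}_1$ and III. In type $\mathrm{I}_n$ it gives an abelian projection of $\M$ lying in $\N$, and hence (i).
\end{proof}

\begin{lemma} \label{swap}
Let $F \subseteq \ker E$ be finite and $\eps>0$. Then there exist $0 \neq q \in \Proj(\N)$ and $f \in \Proj(\M)$ such that
\[
    \|E(f)\|<\eps \quad \text{and} \quad \|q(1-2f)y(1-2f)q\|<\eps, \quad y \in F.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ consists of contractions. Choose $m \geq 4$ with $4m^{-1/2}<\eps$, and then $0<\delta<1/2$ with $(m+16)\delta<\eps$. A solution for $pFp$ in a corner $p\M p$, $p \in \Proj(\N)$, is a solution for $F$, and there is nothing to prove if $\M=\N$. So by Lemmas \ref{types} and \ref{quantization} we may assume that Lemma \ref{types}(ii) holds and that $b=\sum_{y \in F}y^*y$ satisfies $\|E(b)\| \leq \delta/m$. Put $r=\chi_{(1/m,\infty)}(b)$. Then
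\[
    \|E(r)\| \leq \delta \quad \text{and} \quad \|yr^\perp\| \leq m^{-1/2}, \quad y \in F.
\]
If $r=0$, take $q=1$ and $f=0$. Suppose $r \neq 0$.

There exists $u \in U(\N)$ with $\|r^\perp ur\|^2>1/2$. Otherwise $ru^*r^\perp ur \leq r/2$ for all $u$, so that $r\Phi(r^\perp)r \leq r/2$, whereas $\Phi(r^\perp)=\Phi(E(r^\perp)) \geq 1-\delta$. Since $r^\perp ur=ur-rur$, the element $a=r^\perp uru^*r^\perp$ satisfies $a \leq 2uru^*+2r$. Thus $r'=\chi_{(1/2,1]}(a)$ is non-zero, orthogonal to $r$, and $\|E(r')\| \leq 8\delta$.

Take a partition of $1$ in $\N$ into $m$ projections equivalent in $\M$. Testing on a unit vector in the range of $r'$ shows that one of them, say $p$, satisfies $\|p^\perp r'p^\perp\| \geq 1-1/m$. Put $g=\chi_{(1-2/m,1]}(p^\perp r'p^\perp)$. Then
\[
    0 \neq g \leq p^\perp, \qquad \|E(g)\| \leq 16\delta, \qquad \|rg\|^2 \leq \|g(1-r')g\| \leq 2/m.
\]

Next we find $0 \neq q \leq p$ in $\N$ with $q \precsim g$ in $\M$. Note that $p$ has central support $1$. In type III, multiply $p$ by the central support of $g$. In type $\mathrm{II}_1$, the center-valued trace of $g$ dominates $z/n$ for some $n$ and some non-zero central projection $z$. Divide $p$ in $\N$ into $n$ equivalent pieces, and multiply one of them by $z$.

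Let $s=\chi_{(1/m,1]}(qrq) \leq q$. Then $\|E(s)\| \leq m\delta$ and $\|r(q-s)\|^2 \leq 1/m$. Choose $w \in \M$ with $w^*w=s$ and $s':=ww^* \leq g$. Since $s' \perp q$,
\[
    f=\tfrac12(s+s'-w-w^*)
\]
is a projection below $s+s'$, and $(1-2f)q=q-s+w$. Hence $\|E(f)\| \leq (m+16)\delta<\eps$, and
\[
    \|y(1-2f)q\| \leq \|yr^\perp\|+\|r(q-s)\|+\|rg\| \leq 4m^{-1/2}<\eps, \quad y \in F. \qedhere
\]
\end{proof}

\subsection{Almost Central Rotations}

The symmetry $1-2f$ may be far from commuting with $\N$. We repair this by spreading it along a quasicentral approximate unit in an irreducible representation of $\N$. The idea is related to the construction of almost central unitaries by Kishimoto, Ozawa and Sakai \cite{KOS}.

\begin{theorem} \label{rotation}
Let $F \subseteq \ker E$ and $G \subseteq \N$ be finite, $0 \neq e \in \Proj(\N)$, and $\eps>0$. Then there exist $v \in U(\M)$ and a non-zero projection $q \leq e$ in $\N$ such that:
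\begin{enumerate}
\item[i.] $\|v-1\|_E<\eps$;
\item[ii.] $\|[v,a]\|<\eps$ for all $a \in G$;
\item[iii.] $\|qvyv^*q\|<\eps$ for all $y \in F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $G=G^*$. Let $\phi$ be a pure state of $\N$ with $\phi(e)=1$, and let $(\sigma,H,\xi)$ be its GNS triple. Excision \cite[Proposition 2.2]{AAP}, applied in $e\N e$, gives a net $c_\lambda \in (e\N e)_+^1$ with $\|c_\lambda(a-\phi(a))c_\lambda\| \to 0$ for all $a \in \N$. The non-zero projections $p_\lambda=\chi_{[1/2,1]}(c_\lambda) \leq e$ then satisfy
\begin{equation} \label{excise}
    \|p_\lambda ap_\lambda-\phi(a)p_\lambda\| \to 0, \quad a \in \N.
\end{equation}

The convex hull of the finite-rank projections fixing $\xi$ contains a quasicentral approximate unit for the compact operators \cite{Arveson}. So there is a finite-rank operator $0 \leq h \leq 1$ on $H$ with $h\xi=\xi$ and $\|[\sigma(a),h]\|<\eps/12$ for $a \in G$. Let $K$ be the span of $\ran h$ and $\sigma(G)\ran h$. Choose an orthonormal basis $\xi_1=\xi,\xi_2,\dots,\xi_n$ of $K$ with $h\xi_j=h_j\xi_j$. By Kadison transitivity, $\xi_j=\sigma(a_j)\xi$ for some $a_j \in \N$, with $a_1=1$.

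By \eqref{excise}, $\|(a_jp_\lambda)^*(a_lp_\lambda)-\delta_{jl}p_\lambda\| \to 0$. For large $\lambda$, the Gram--Schmidt process in the Hilbert module $\N p_\lambda$ therefore produces $w_j=w_{j,\lambda} \in \N p_\lambda$ with
\[
    w_1=p_\lambda, \qquad w_j^*w_l=\delta_{jl}p_\lambda, \qquad \|w_j-a_jp_\lambda\| \to 0.
\]
If $a \in G$ and $h_l \neq 0$, then $\sigma(a)\xi_l \in K$. So $b=aa_l-\sum_j\langle\sigma(a)\xi_l,\xi_j\rangle a_j$ satisfies $\phi(b^*b)=0$, whence $\|bp_\lambda\| \to 0$. We may thus fix $p=p_\lambda$ so that
\begin{equation} \label{intertwine}
    \Big\|aw_l-\sum_j\langle\sigma(a)\xi_l,\xi_j\rangle w_j\Big\|<\frac{\eps}{12n}, \quad a \in G, ~ h_l \neq 0.
\end{equation}

Apply Lemma \ref{swap} to $pFp$ in the corner $p\M p$, with tolerance $\min\{\eps,\eps^2/4\}$. This gives $q,f \leq p$. Define a $*$-homomorphism $\rho:B(K) \to \M$ and a unitary $v$ by
\[
    \rho(T)=\sum_{j,l}\langle T\xi_l,\xi_j\rangle w_jfw_l^*, \qquad
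    v=e^{i\pi\rho(h)}=1+\sum_j(e^{i\pi h_j}-1)w_jfw_j^*.
\]
Then $E(|v-1|^2) \leq 4\sum_j w_jE(f)w_j^*$. The summands are orthogonal, so (i) holds.

For $a \in G$, the operators $\sigma(a)h$ and $h\sigma(a)$ belong to $B(K) \subseteq B(H)$, and \eqref{intertwine} gives $\|a\rho(h)-\rho(\sigma(a)h)\|<\eps/12$. Using this for $a$ and $a^*$, we get $\|[a,\rho(h)]\|<\eps/4$. Since $\|[a,v]\| \leq \pi\|[a,\rho(h)]\|$, (ii) follows.

Finally, $h_1=1$ and $w_j^*p=0$ for $j>1$. Thus $v^*q=(1-2f)q$, which gives (iii).
\end{proof}

\section{Existence of Models} \label{models}

\subsection{Irreducible Inclusions}

We will show that aperiodicity is generic among models. The setting is a version of model-theoretic forcing (cf.\ \cite{FHL}), but no logic is needed.

A \emph{term} is a formal expression built from $1$ and variables $X_1,X_2,\dots$ by finitely many sums, products, adjoints, multiplications by scalars in $\mathbb{Q}+i\mathbb{Q}$, and applications of $E$. There are countably many terms. Let $\Omega$ be the set of sequences of contractions in $\M$. For $x \in \Omega$ put
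\[
    \B_x=\overline{\{t(x): t \text{ a term}\}}^{\,\|\cdot\|}, \qquad \A_x=E(\B_x) \subseteq \B_x.
\]
Give $\Omega$ the topology in which $x^{(k)} \to x$ means that each coordinate converges $*$-strongly and that $\|t(x^{(k)})\| \to \|t(x)\|$ for every term $t$.

\begin{lemma}
$\Omega$ is a Polish space.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the same set with the product $*$-strong topology, which is Polish. Each map $x \mapsto t(x)$ is bounded and $*$-strongly continuous on $\Omega_0$, so $x \mapsto \|t(x)\|$ is lower semicontinuous. Now $\Omega$ is homeomorphic to the subset of $\Omega_0 \times \prod_t\mathbb{R}$ defined by the closed conditions $\|t(x)\| \leq c_t$ and the open conditions $\|t(x)\|>c_t-1/n$. This is a $G_\delta$ set.
\end{proof}

Since a term involves only finitely many variables, changing coordinates of $x^{(k)}$ with index at least $k$ does not affect convergence. We use this twice below.

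\begin{lemma} \label{witness}
There is a comeager set of $x \in \Omega$ for which:
\begin{enumerate}
\item[i.] $\A_x \subseteq \B_x$ is a model;
\item[ii.] every finite system of inequalities $\|t(b,Y)\|<c$ or $\|t(b,Y)\|>c$, with $t$ a term and $b$ a tuple in $\B_x$, which has a solution $Y$ in $\M$ has one in $\B_x$;
\item[iii.] $\B_x$ has real rank zero;
\item[iv.] if $\N$ is a factor of type $\mathrm{II}_1$ or $\mathrm{III}$, then $\A_x$ is simple and contains a unital copy of every $\bbM_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set of $x$ having some coordinate in a given non-empty $*$-strongly open subset of the unit ball is open and dense. Intersect over a countable base.

(ii) We may tighten the inequalities, add bounds on the norms of the unknowns, and approximate $b$ by values of terms. So it suffices to treat the countably many systems $S$ with rational constants whose parameters are coordinates of $x$. The set $U_S$ of $x$ for which $S$ is solvable in $\B_x$ is open, since the solution may be taken to be a tuple of values of terms. Suppose that $S$ has a solution in $\M$ at $x$. Inserting a small rational multiple of this solution into distant coordinates of $x$ gives points of $U_S$ converging to $x$. Hence the exceptional points lie in the nowhere dense set $\overline{U_S} \setminus U_S$.

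(iii) For $b=b^*$, apply (ii) to $\|b-(Y_1+Y_1^*)\|<\eps$ and $\|(Y_1+Y_1^*)Y_2-1\|<1$. This shows that the invertible self-adjoint elements are dense, which is equivalent to real rank zero \cite{BP}.

(iv) Here $\N$ is a simple $C^*$-algebra. For $0 \neq a \in \A_x$, apply (ii) to $\|1-\sum_jE(Y_j)aE(Y_j')\|<1$. Similarly $\A_x$ contains arbitrarily good approximate unital matrix units, and these can be perturbed to exact ones.
\end{proof}

The next lemma explains why Theorem \ref{rotation} controls $\|v-1\|_E$, and not just the strong size of $v-1$.

\begin{lemma} \label{continuity}
Let $x \in \Omega$ and $v_k \in U(\M)$. Suppose $\|v_k-1\|_E \to 0$ and $\|[v_k,a]\| \to 0$ for all $a \in \A_x$. Put $x^{(k)}=(v_kx_jv_k^*)_j$. Then
\[
    \|t(x^{(k)})-v_kt(x)v_k^*\| \to 0
\]
for every term $t$, and $x^{(k)} \to x$ in $\Omega$.
\end{lemma}

\begin{proof}
Use induction on $t$. Only the passage from $t$ to $E(t)$ needs an argument. For $v \in U(\M)$ and $y \in \M$ we have $vyv^*-y=(v-1)yv^*+y(v-1)^*$. Since $v-1$ is normal, the Cauchy--Schwarz inequality gives
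\[
    \|E(vyv^*)-E(y)\| \leq 2\|y\|\|v-1\|_E.
\]
Hence consecutive entries in the list
\[
    E(t(x^{(k)})), \quad E(v_kt(x)v_k^*), \quad E(t(x)), \quad v_kE(t(x))v_k^*
\]
differ by null sequences, completing the induction. In particular $\|t(x^{(k)})\| \to \|t(x)\|$. Also $v_k \to 1$ $*$-strongly, because $E$ is faithful and normal.
\end{proof}

\begin{theorem} \label{generic}
Let $\N \subseteq \M$ be irreducible. For a comeager set of $x \in \Omega$, $\A_x \subseteq \B_x$ is an aperiodic model with the AEP, and $E|_{\B_x}$ is its unique pseudo-expectation. If $\N$ is a factor of type $\mathrm{II}_1$ or $\mathrm{III}$, these models are $C^*$-irreducible.
\end{theorem}

\begin{proof}
Fix terms $s,t$ and $n \geq 1$, and form the terms $c=E(s^*s)$ and $y=t-E(t)$. Let $W(s,t,n)$ be the set of $x \in \Omega$ for which some $d \in (\A_x)_+^1$ satisfies
\[
    \big\|c(x)d-\|c(x)\|d\big\|<1/n \quad \text{and} \quad \|dy(x)d\|<1/n.
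\]
We can always take $d=d_0(x)/\|d_0(x)\|$ for a term $d_0=E(u^*u)$. Both left-hand sides are then continuous on $\{x: d_0(x) \neq 0\}$. So $W(s,t,n)$ is open.

To prove density, fix $x$. Let $e \neq 0$ be the spectral projection of $c(x)$ for the interval $[\|c(x)\|-\frac{1}{2n},\|c(x)\|]$. Since $\A_x$ is separable, Theorem \ref{rotation} provides unitaries $v_k$ as in Lemma \ref{continuity}, and non-zero projections $q_k \leq e$ in $\N$, with $\|q_kv_ky(x)v_k^*q_k\| \to 0$. By that lemma,
\[
    x^{(k)} \to x, \qquad \|c(x^{(k)})-c(x)\| \to 0, \qquad \|q_ky(x^{(k)})q_k\| \to 0.
\]
Replace the $k$th coordinate of $x^{(k)}$ by $q_k$. The new points still converge to $x$, and eventually belong to $W(s,t,n)$, with $d=q_k$.

Now let $x$ satisfy Lemma \ref{witness} and lie in every $W(s,t,n)$. Let $b \in \B_x$, let $\mathcal{H} \subseteq \A_x$ be a non-zero hereditary subalgebra, and pick $a \in \mathcal{H}_+^1$. Approximating $a^{1/2}$ and $b$ by values of terms, we find $d_k \in (\A_x)_+^1$ with
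\[
    \|ad_k-d_k\| \to 0 \quad \text{and} \quad \|d_k(b-E(b))d_k\| \to 0.
\]
The second limit persists when $d_k$ is replaced by $ad_ka/\|ad_ka\| \in \mathcal{H}_+^1$. Thus $\A_x \subseteq \B_x$ is aperiodic. The remaining assertions follow from Theorem \ref{hierarchy} and Lemmas \ref{witness}(iv) and \ref{full}(i).
\end{proof}

\begin{remark}
Irreducibility cannot be dropped, as $\bbC \subseteq \bbC^2$ shows. But it is not necessary for the existence of an aperiodic model. For the shift on $X=\{0,1\}^{\bbZ}$, the inclusion $C(X) \subseteq C(X) \rtimes \bbZ$ is aperiodic. It models a non-maximal abelian subalgebra if we use the average of a Bernoulli measure and the point mass at a fixed point.
\end{remark}

\subsection{MASA Inclusions}

For MASAs we can control all pure states at once, and we can prescribe $\B$ up to a small rotation. In this section $\M$ has a faithful normal finite trace $\tau$, and $\D \subseteq \M$ is a MASA. The only normal conditional expectation onto $\D$ is the one preserving $\tau$.

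\begin{lemma} \label{straighten}
Let $(q_j)$ be a partition of $1$ in $\M$ and $(d_j)$ a partition of $1$ in $\D$, with the same index set. Then there exists $v \in U(\M)$ such that $vq_jv^* \in \D$ for all $j$ and
\[
    \|v-1\|_2^2 \leq 6\sum_j\|q_j-d_j\|_1.
\]
\end{lemma}

\begin{proof}
Let $\eta=\sum_j\|q_j-d_j\|_1$, and let $T$ be the center-valued trace. Comparison theory and Theorem \ref{kadison}(ii), applied in corners, give projections $d_j' \leq d_j$ in $\D$ with $T(d_j')=\min\{T(d_j),T(q_j)\}$. Then $g=1-\sum_jd_j'$ has $\tau(g) \leq \eta$. In the same way we successively split $g=\sum_jg_j$ in $\D$ with $T(g_j)=T(q_j)-T(d_j')$. The projections $e_j=d_j'+g_j \in \D$ form a partition of $1$ with $e_j \sim q_j$ and $\sum_j\|e_j-q_j\|_1 \leq 3\eta$.

By finiteness we can write $e_jq_j=v_j|e_jq_j|$ with $v_j^*v_j=q_j$ and $v_jv_j^*=e_j$. Then
\[
    \tau(v_j)=\tau(q_je_jv_j)=\tau(|e_jq_j|) \geq \tau(q_je_j).
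\]
So $v=\sum_jv_j$ satisfies $\|v-1\|_2^2 \leq 2\sum_j\tau(q_j(q_j-e_j)) \leq 6\eta$.
\end{proof}

\begin{theorem} \label{masa}
Let $\B \subseteq \M$ be any separable, unital, weakly dense $C^*$-subalgebra of real rank zero, and let $\eps>0$. Then there exists $V \in U(\M)$ with $\|V-1\|_2<\eps$ such that
\[
    \D \cap V\B V^* \subseteq V\B V^*
\]
is a model for $\D \subseteq \M$ with the PEP.
\end{theorem}

Such a $\B$ always exists, by Lemma \ref{witness}. In the hyperfinite $\mathrm{II}_1$ factor we may use the CAR algebra.

\begin{proof}
If $p \in \Proj(\B)$, every partition $(d_j)$ of $p$ in $\M$ is a $\|\cdot\|_2$-limit of partitions of $p$ in $\B$. Indeed, by Kaplansky density $\sum_jjd_j$ is a bounded strong limit of self-adjoint elements of $p\B p$ with finite spectrum, and we cut their spectra at the half-integers.

Let $(b_n)$ list a countable dense set of self-adjoint elements of $\B$, each infinitely often. Starting from $P_0=\{1\}$ and $V_0=1$, we construct successively finer partitions $P_n$ of $1$ in $\B$, and unitaries $V_n \in \M$, such that:
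\begin{enumerate}
\item[a.] $V_nP_nV_n^* \subseteq \D$, and $V_npV_n^*=V_{n-1}pV_{n-1}^*$ for $p \in P_{n-1}$;
\item[b.] $\|V_n-V_{n-1}\|_2<2^{-n}\eps$;
\item[c.] $\dist(pb_np,\bbC p) \leq 2/n$ for $p \in P_n$.
\end{enumerate}
Suppose stage $n-1$ is complete, and let $\delta>0$. The MASA $\D_n=V_{n-1}^*\D V_{n-1}$ contains $P_{n-1}$. As $(d_j)$ runs through finer and finer partitions of $1$ in $\D_n$, the sums $\sum_jd_jb_nd_j$ converge in $\|\cdot\|_2$ to an element of $\D_n$. Hence there are a refinement $(d_j)$ of $P_{n-1}$ in $\D_n$ and real numbers $\lambda_j$ with $\sum_j\|d_j(b_n-\lambda_j)d_j\|_2^2<\delta$. By the first paragraph there is a partition $(p_j)$ in $\B$, with $p_j$ and $d_j$ below the same member of $P_{n-1}$, such that
\[
    \sum_j\|p_j-d_j\|_1<\delta \quad \text{and} \quad \sum_j\|p_j(b_n-\lambda_j)p_j\|_2^2<\delta.
\]
Choose self-adjoint $c_j \in p_j\B p_j$ with finite spectrum, within $1/n$ of $p_j(b_n-\lambda_j)p_j$, and with $\sum_j\|c_j\|_2^2<\delta$. Let $q_{j,0} \leq p_j$ be the spectral projection of $c_j$ for $[-1/n,1/n]$, and let $q_{j,1},q_{j,2},\dots$ be the projections for its remaining eigenvalues. Then $P_n=(q_{j,l})$ satisfies (c), and $\sum_j\tau(p_j-q_{j,0}) \leq n^2\delta$. Setting $d_{j,0}=d_j$, and $d_{j,l}=0$ for $l \geq 1$, we obtain
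\[
    \sum_{j,l}\|q_{j,l}-d_{j,l}\|_1 \leq (1+2n^2)\delta.
\]
Apply Lemma \ref{straighten} in each corner $p\M p$, $p \in P_{n-1}$, and add the results. We get a unitary $v$ commuting with $P_{n-1}$, with $vP_nv^* \subseteq \D_n$ and $\|v-1\|_2^2 \leq 6(1+2n^2)\delta$. For small $\delta$, $V_n=V_{n-1}v$ satisfies (a) and (b).

Let $V=\lim V_n \in U(\M)$ and $Q_n=VP_nV^*$. By (a), $\A=C^*(\bigcup_nQ_n)$ is contained in $\D$. By (c), there exist $a_n \in \A$ with
\begin{equation} \label{pave}
    \Big\|\sum_{q \in Q_n}qVb_nV^*q-a_n\Big\| \leq 2/n.
\end{equation}
If a state $\omega$ extends a character $\chi$ of $\A$, then $\A$ lies in its multiplicative domain, so $|\omega(Vb_nV^*)-\chi(a_n)| \leq 2/n$. This determines $\omega$ on $V\B V^*$, proving the PEP.

Finally, \eqref{pave} shows that the trace-preserving expectation onto $\A' \cap \M$ maps $V\B V^*$ into $\A$. By normality, $\A' \cap \M=\A''$. Since $\A'' \subseteq \D \subseteq \A' \cap \M$, this expectation is $E$. Hence $E(V\B V^*)=\A=\D \cap V\B V^*$.
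\end{proof}

\subsection{Infinite-Index Inclusions}

We now destroy aperiodicity by adjoining a single projection to a model, without creating any new pseudo-expectations. The room to do so comes from the following lemma, whose proof uses the pinching argument of \cite{Popa81}.

\begin{lemma} \label{thin}
Let $\N \subseteq \M$ be an irreducible inclusion of $\mathrm{II}_1$ factors with $[\M:\N]=\infty$. Then every non-zero $g \in \Proj(\M)$ has non-zero subprojections $s$ with $\|E(s)\|$ arbitrarily small.
\end{lemma}

\begin{proof}
Let $\M_1=\langle\M,e_{\N}\rangle$ be the basic construction, with trace $\Tr(xe_{\N}y)=\tau(xy)$. Then $\M' \cap \M_1=\bbC$ and $\Tr(1)=\infty$. Let $0 \neq p \in \Proj(\M)$. A finite sum of conjugates of $p$ dominates $1$, so $\Tr(p)=\infty$. Since $(p\M p)' \cap p\M_1p=\bbC p$, no non-zero vector of $pL^2(\M_1)p$ commutes with $p\M p$.

Consequently, for $0 \neq \xi \in pL^2(\M_1)p$, the vector of least norm in the closed convex hull of $\{u\xi u^*: u \in U(p\M p)\}$ is $0$. So some $u$ with finite spectrum has $\operatorname{Re}\langle u\xi u^*,\xi\rangle<\frac12\|\xi\|^2$. Its spectral projections $p_j$ satisfy
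\[
    \sum_j\|p_j\xi p_j\|^2 \leq \big\|\tfrac12(\xi+u\xi u^*)\big\|^2 \leq \tfrac34\|\xi\|^2.
\]
Starting from $ge_{\N}g$ and iterating in each corner, we get a partition $(p_j)$ of $g$ with $\sum_j\|p_je_{\N}p_j\|_{\Tr}^2<\eps^2\tau(g)$. As $\|pe_{\N}p\|_{\Tr}^2=\tau(E(p)^2)$, some $p \leq g$ satisfies $\tau(E(p)^2)<\eps^2\tau(p)$.

Put $f=\chi_{(\eps,1]}(E(p))$. Then $\tau(pfp)=\tau(E(p)f)<\eps\tau(p)$, so the spectral projection $s$ of $pfp$ for $[0,\eps]$ in $p\M p$ is non-zero. From $s \leq 2fsf+2f^\perp pf^\perp$ we conclude that $\|E(s)\| \leq 4\eps$.
\end{proof}

\begin{proposition} \label{adjoin}
Let $\A \subseteq \B$ be a model for $\N \subseteq \M$ with a unique pseudo-expectation. Assume that:
\begin{enumerate}
\item[i.] $\A$ is simple and contains unital copies of $\bbM_m$ for arbitrarily large $m$;
\item[ii.] $\B$ has real rank zero;
\item[iii.] every non-zero projection of $\B$ has non-zero subprojections $s \in \B$ with $\|E(s)\|$ arbitrarily small.
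\end{enumerate}
Then there exists $r \in \Proj(\M)$ such that $\A \subseteq \C:=C^*(\B,r)$ is a model with a unique pseudo-expectation, while no pure state of $\A$ extends uniquely to $\C$. If $\B$ is nuclear, so is $\C$.
\end{proposition}

\begin{proof}
In (iii) we can make $\|E(ysy^*)\|$ small for all $y$ in a given finite subset of $\B$. For a unitary $y$, conjugate the given projection by $y$ and apply (iii). The resulting bound passes to subprojections, so finitely many unitaries can be handled in turn. Finally, unitaries span $\B$, and $y \mapsto \|sy^*\|_E$ is a seminorm.

\smallskip
\emph{Step 1: the projection.} Let $(d_k)$ be dense in $\A_+^1$. Let $1 \in F_1 \subseteq F_2 \subseteq \cdots$ be finite self-adjoint sets whose union is dense in the unit ball of $\B$. We construct projections $1=g_0 \geq g_1 \geq \cdots$ and $0 \neq s_k \leq g_{k-1}-g_k$ in $\B$, and states $\omega_k$ of $\B$, such that
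\begin{equation} \label{c1}
    \|E(g_{k-1}-g_k)\| \leq 2^{-k-3}, \qquad s_kd_ks_k \geq \tfrac34s_k,
\end{equation}
and, for $y \in F_k$,
\begin{equation} \label{c2}
    \|s_kys_k-\omega_k(y)s_k\| \leq 2^{-k}, \qquad \|E(ys_ky^*)\| \leq 2^{-k}, \qquad \|g_kys_k\| \leq 2^{-k}.
\end{equation}
Write $g=g_{k-1}$. Since $E(g) \geq 7/8$, we have $\|gd_kg\|=\|d_k^{1/2}gd_k^{1/2}\| \geq 7/8$. By (ii) there is a non-zero projection $s \leq g$ with $sd_ks \geq \frac34s$. Apply (ii) repeatedly to the compressions of the real and imaginary parts of the elements of $F_k$, shrinking $s$ until $\dist(sys,\bbC s) \leq 2^{-k-1}$ for $y \in F_k$. These properties pass to subprojections. Shrink $s$ once more, to $s_k$, so that $\|E(ys_ky^*)\| \leq \eta$ for $y \in F_k \cup gF_k$, where $\eta>0$ is to be chosen. Let $\omega_k$ be any state with $\omega_k(s_k)=1$. Now
\[
    b:=\sum_{y \in F_k}(g-s_k)ys_ky^*(g-s_k) \leq 2\sum_{y \in F_k}gys_ky^*g+2|F_k|s_k,
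\]
so $\|E(b)\| \leq 4|F_k|\eta$. In $(g-s_k)\B(g-s_k)$, approximate $b$ within $\eta$ by a positive $b'$ with finite spectrum, and let $g_k$ be its spectral projection for $[0,4^{-k}/2]$. Then
\[
    \|g_kys_k\|^2 \leq 4^{-k}/2+\eta \quad (y \in F_k), \qquad g-g_k \leq s_k+2 \cdot 4^kb'.
\]
For small $\eta$, both \eqref{c1} and \eqref{c2} hold.

With sums taken strongly in $\M$, put
\[
    r=\sum_ks_k, \qquad r_n=\sum_{k>n}s_k \leq g_n, \qquad s(\lambda)=\sum_k\lambda_ks_k \quad (\lambda \in \ell^\infty).
\]
We have $r_nyr_n=\sum_{k>n}(s_kys_k+r_kys_k+s_kyr_k)$. So \eqref{c2} gives, first for $y \in \bigcup_kF_k$ and then for all $y \in \B$,
\begin{equation} \label{tail}
    \Big\|r_nyr_n-\sum_{k>n}\omega_k(y)s_k\Big\| \to 0 \quad \text{and} \quad \|E(yr_ny^*)\| \to 0.
\end{equation}

\smallskip
\emph{Step 2: $\A \subseteq \C$ is a model.} Let $\widetilde{\C}$ be the closed linear span of $\B$ and $\B s(\ell^\infty)\B$. Note that $s(\lambda)-s(\lambda)r_n \in \B$. Hence, for $y \in \B$, the product $s(\lambda)ys(\mu)$ is congruent to $s(\lambda)r_nyr_ns(\mu)$ modulo $\widetilde{\C}$. By \eqref{tail}, the distance from the latter to $s(\ell^\infty)$ tends to $0$. Thus $\widetilde{\C}$ is a $C^*$-algebra containing $\C$. By polarization, it is the closed span of $\B$ and the elements $ys(\lambda)y^*$ with $y \in \B$ and $0 \leq \lambda \leq 1$. The second part of \eqref{tail} shows that $E$ maps these into $\A$. So $E(\C)=\A$.

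\smallskip
\emph{Step 3: the pseudo-expectation is unique.} Let $\Psi$ be a pseudo-expectation for $\A \subseteq \C$, and extend it to $\widetilde{\C}$ by injectivity. By hypothesis $\Psi=E$ on $\B$. Fix $y \in \B$ and $0 \leq \lambda \leq 1$. We must show that $z=(\Psi-E)(ys(\lambda)y^*)$ vanishes. For every $n$,
\[
    z=\Psi(ys(\lambda)r_ny^*)-E(ys(\lambda)r_ny^*).
\]
Together with \eqref{tail}, this gives $0 \leq z \leq \Psi(yr_ny^*)$ for all $n$.

Suppose $z \neq 0$. Choose $a_i \in \A$ as in Lemma \ref{full}(ii), and put $y_i=a_iy$. Then $1 \leq \sum_i\Psi(y_ir_ny_i^*)$ for all $n$. Let $(e_{jl})$ be unital $m \times m$ matrix units in $\A$. Since $\frac1m\sum_{j,l}e_{jl}e_{lj}=1$, bimodularity of $\Psi$ yields
\[
    1 \leq \frac1m\sum_i\Big\|\sum_{j,l}e_{jl}y_ir_ny_i^*e_{lj}\Big\|
    = \frac1m\sum_i\Big\|\big[r_ny_i^*e_{ll'}y_ir_n\big]_{l,l'}\Big\|.
\]
The equality is $\|RR^*\|=\|R^*R\|$ for the row $R=(e_{jl}y_ir_n)_{j,l}$. Each scalar matrix $[\omega_k(y_i^*e_{ll'}y_i)]_{l,l'}$ is positive, with trace $\omega_k(y_i^*y_i) \leq \|y_i\|^2$. Letting $n \to \infty$ and using \eqref{tail}, we obtain
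\[
    1 \leq \frac1m\sum_i\|y_i\|^2.
\]
This is false for large $m$. Hence $\Psi=E$.

\smallskip
\emph{Step 4: no pure state extends uniquely.} By \eqref{c1}, $\|E(r)\| \leq 1/8$ and $\|rd_kr\| \geq 3/4$ for all $k$. By density,
\[
    \|drd\|=\|rd^2r\| \geq 3/4, \quad d \in \A_+^1.
\]
Let $\phi$ be a pure state of $\A$, with left kernel $L$. Since $\A$ is separable, we can choose $d \in \A_+^1$ with $1-d$ strictly positive in $L \cap L^*$. As $\ker\phi=L+L^*$, $\phi$ is the only state of $\A$ taking the value $1$ at $d$. Choose states $\psi_n$ of $\C$ with $\psi_n(d^nrd^n) \geq 3/4$, and let $\omega$ be a weak* cluster point of the states $\psi_n(d^n \cdot d^n)/\psi_n(d^{2n})$. Then $\omega(r) \geq 3/4$, and $\omega(d)=1$ because $\|d^{2n}(1-d)\| \to 0$. So $\omega$ and $\phi \circ E$ are distinct extensions of $\phi$.

\smallskip
\emph{Step 5: nuclearity.} Let $r_\infty=\inf_nr_n$, computed in $\C^{**} \subseteq \widetilde{\C}^{**}$. Since $r-r_n \in \B$, the algebra $\C_0=C^*(\B,r_\infty)$ is weakly dense in $\C^{**}$. The projection $r_\infty$ commutes with $s(\ell^\infty)$, and \eqref{tail} gives $r_\infty\B r_\infty \subseteq s(\ell^\infty)r_\infty$. Thus $r_\infty\C_0r_\infty$ is abelian, so the ideal of $\C_0$ generated by $r_\infty$ is nuclear. The quotient by this ideal is a quotient of $\B$. If $\B$ is nuclear, it follows that $\C_0$ is nuclear, that $\C^{**}$ is injective, and hence that $\C$ is nuclear \cite[Chapters 9 and 10]{BO}.
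\end{proof}

\begin{theorem} \label{infinite}
Let $\N \subseteq \M$ be an irreducible inclusion of $\mathrm{II}_1$ factors with $[\M:\N]=\infty$. Then it has a $C^*$-irreducible model $\A \subseteq \C$ whose unique pseudo-expectation is $E|_{\C}$, and such that no pure state of $\A$ extends uniquely to $\C$. In particular, $\A \subseteq \C$ is not aperiodic.
\end{theorem}

\begin{proof}
Take a model $\A \subseteq \B$ satisfying both Theorem \ref{generic} and Lemma \ref{witness}. Of the hypotheses of Proposition \ref{adjoin}, only (iii) remains to be checked. Let $0 \neq g \in \Proj(\B)$ and $\eta>0$, and write $S=g(Y+Y^*)g$. The system
\[
    \|S^2-S\|<\eta, \qquad \|S\|>1/2, \qquad \|E(S)\|<\eta
\]
is solvable in $\M$ by Lemma \ref{thin}, and therefore in $\B$. For small $\eta$, functional calculus turns $S$ into the required projection. Now apply Proposition \ref{adjoin}, Lemma \ref{full}(i) and Theorem \ref{hierarchy}.
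\end{proof}

\begin{example} \label{nuclear}
The CAR algebra $\A$ has a $C^*$-irreducible inclusion into a separable nuclear $C^*$-algebra which is not aperiodic, although its only pseudo-expectation is a faithful conditional expectation.
\end{example}

\begin{proof}
Let $\alpha=\bigotimes\Ad(\operatorname{diag}(1,-1))$ act on $\A_0=\bigotimes\bbM_2$. Put $\A=\bigotimes_n\A_0$ and
\[
    \B=\bigotimes_n(\A_0 \rtimes_\alpha \bbZ_2)=\A \rtimes \bigoplus_n\bbZ_2.
\]
Then $\B$ is AF. The action is outer and $\A$ is simple, so $\A \subseteq \B$ has a unique pseudo-expectation \cite[Theorem 3.5]{Z19}. It is a model for its weak closure in the GNS representation of the canonical trace. If $\lambda_n$ is the implementing symmetry in the $n$th tensor factor, then $E(\frac12(1+\lambda_n))=\frac12$. Multiplying a projection in a finite tensor product by $k$ of the later projections $\frac12(1+\lambda_n)$ gives a subprojection $s$ with $\|E(s)\| \leq 2^{-k}$. Every projection of $\B$ is conjugate to one in a finite tensor product by a unitary arbitrarily close to $1$. So Proposition \ref{adjoin} applies.
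\end{proof}

\subsection{Two Obstructions}

The AEP in Theorem \ref{generic} cannot be improved to the PEP. Below, $\R=\overline{\bigotimes}\,\bbM_2$ is the hyperfinite $\mathrm{II}_1$ factor.

\begin{proposition} \label{nopep}
Suppose $E$ preserves a faithful normal tracial state. If $\N \subseteq \M$ has a model with the PEP, then every MASA of $\N$ is a MASA of $\M$. In particular, with $\alpha$ as in Example \ref{nuclear}, the irreducible subfactor $\R \subseteq \R \rtimes_\alpha \bbZ_2$ has no such model.
\end{proposition}

\begin{proof}
Let $\A \subseteq \B$ be the model and $\D=L^\infty(X,\mu)$ a MASA of $\N$. Disintegrating $L^2(\M)$ over the right action of $\D$ yields the GNS representations of the states $\omega_t(b)=E_{\D}(b)(t)$ of $\B$. Disintegrating $L^2(\N)$ yields those of $\omega_t|_{\A}$. By Mautner's theorem \cite[Section IV.8]{Takesaki}, almost all fibers are irreducible precisely when the diagonal algebra is maximal abelian in the commutant. So $\omega_t|_{\A}$ is pure almost everywhere. By the PEP so is $\omega_t$, and therefore $\D$ is a MASA of $\M$. In the example, the implementing symmetry commutes with the diagonal MASA of $\R$.
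\end{proof}

It is also essential that a model is allowed to shrink both algebras.

\begin{example}
There is a MASA $\D \subseteq \bbM_2(\R)$ such that every weakly dense $C^*$-subalgebra $\B$ containing $\D$ has more than one conditional expectation onto $\D$.
\end{example}

\begin{proof}
Let $\D_1,\D_2 \subseteq \R$ be the MASAs generated by the Pauli matrices $\sigma_j^z$ and $\sigma_j^x$, $j \geq 1$, respectively. Put $\D=\D_1 \oplus \D_2$. The algebra $\B$ contains $y \otimes e_{21}$ for some $0 \neq y \in \R$, and hence $yey^* \otimes e_{22}$ for every $e \in \D_1$. It suffices to find two conditional expectations $\R \to \D_2$ which differ at some $yey^*$.

Let $P_k$ consist of the minimal projections of $C^*(\sigma_j^z: k<j \leq 2k)$. Since $\sum_{p \in P_k}pyp \to y$ in $\|\cdot\|_2$, for large $k$ some $p_k \in P_k$ has $2^k\|p_kyp_k\|_2^2 \geq \frac12\|y\|_2^2$. Let $E_k$ be the trace-preserving expectation onto $C^*(\sigma_j^x: j \leq k)$. The ucp map $a \mapsto 2^kE_k(p_kap_k)$ agrees with $E_k$ on $\D_2$, as one checks on words in the $\sigma_j^x$. A point-weak* cluster point $\Theta$ of these maps is therefore a conditional expectation onto $\D_2$. For $e=\bigvee_{k \geq n}p_k$,
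\[
    \tau(\Theta(yey^*)) \geq \tfrac12\|y\|_2^2, \quad \text{whereas} \quad \tau(E_{\D_2}(yey^*)) \leq 2^{1-n}\|y\|^2.
\]
Take $n$ large.
\end{proof}

Our methods leave the following problems open.

\begin{question}
Does the converse of Proposition \ref{nopep} hold? Does every MASA in an infinite von Neumann algebra with separable predual arise as the weak closure of an inclusion with the PEP?
\end{question}

\begin{question}
Does every irreducible inclusion of $\mathrm{II}_1$ factors have a model with the relative Dixmier property?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986).

\bibitem{AS} C. A. Akemann and D. Sherman, \emph{Conditional expectations onto maximal abelian $*$-subalgebras}, J. Operator Theory 68 (2012).

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977).

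\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991).

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

\bibitem{FHL} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati and W. Winter, \emph{Model theory of $C^*$-algebras}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem{Haagerup} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$}, Acta Math. 158 (1987).

\bibitem{Jewett} R. I. Jewett, \emph{The prevalence of uniquely ergodic systems}, J. Math. Mech. 19 (1970).

\bibitem{Kadison} R. V. Kadison, \emph{Diagonalizing matrices}, Amer. J. Math. 106 (1984).

\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, \emph{Homogeneity of the pure state space of a separable $C^*$-algebra}, Canad. Math. Bull. 46 (2003).

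\bibitem{Krieger} W. Krieger, \emph{On unique ergodicity}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II, 1972.

\bibitem{KM22} B. K. Kwa\'sniewski and R. Meyer, \emph{Aperiodicity: the almost extension property and uniqueness of pseudo-expectations}, Int. Math. Res. Not. (2022).

\bibitem{KM26} B. K. Kwa\'sniewski and R. Meyer, \emph{$C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem{Marrakchi} A. Marrakchi, \emph{On the weak relative Dixmier property}, Proc. Lond. Math. Soc. 122 (2021); arXiv:1907.00615.

\bibitem{OAI} OpenAI, \emph{Approximation paving over arbitrary maximal abelian subalgebras}, preprint, 2026, github.com/openai/math.

\bibitem{PZ} D. R. Pitts and V. Zarikian, \emph{Unique pseudo-expectations for $C^*$-inclusions}, Illinois J. Math. 59 (2015).

\bibitem{Popa81} S. Popa, \emph{On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors}, Invent. Math. 65 (1981).

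\bibitem{Popa99} S. Popa, \emph{The relative Dixmier property for inclusions of von Neumann algebras of finite index}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).

\bibitem{Popa14} S. Popa, \emph{A $\mathrm{II}_1$ factor approach to the Kadison--Singer problem}, Comm. Math. Phys. 332 (2014).

\bibitem{PV} S. Popa and S. Vaes, \emph{Paving over arbitrary MASAs in von Neumann algebras}, Anal. PDE 8 (2015).

\bibitem{Rordam} M. R{\o}rdam, \emph{Irreducible inclusions of simple $C^*$-algebras}, Enseign. Math. 69 (2023); arXiv:2105.11899.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\bibitem{Tomiyama} J. Tomiyama, \emph{On the projection of norm one in $W^*$-algebras, III}, T\^ohoku Math. J. 11 (1959).

\bibitem{Z19} V. Zarikian, \emph{Unique expectations for discrete crossed products}, Ann. Funct. Anal. 10 (2019).

\bibitem{Z26} V. Zarikian, \emph{Unique pseudo-expectations for dynamical $C^*$-inclusions}, arXiv:2608.00392.

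\end{thebibliography}

\end{document}
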